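\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\kk}{\Bbbk}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\rGr}{\operatorname{Gr-}\hskip -2pt}
\newcommand{\rQgr}{\operatorname{Qgr-}\hskip -2pt}
\newcommand{\rTors}{\operatorname{Tors-}\hskip -2pt}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
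\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Closed subcategories and fat points of noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative projective scheme, closed subcategory, descending chain condition, fat point, Artin--Schelter regular algebra, well-closed subcategory}
\subjclass[2020]{Primary: 14A22, 16S38. Secondary: 16E65, 18E35.}

\begin{abstract}
We study the closed subcategories of the noncommutative projective scheme $\rQgr B$, where $B$ is a connected graded algebra that degenerates to an algebra finite over its center. We show that they satisfy the descending chain condition if and only if every simple object of $\rQgr B$ is a fat point. In that case they are classified by the ideals of the diagonal, they are stable under finite unions, and they are all well-closed in the sense of Van den Bergh. The criterion holds for quantum planes, skew polynomial rings, homogenized enveloping algebras and the four-dimensional Sklyanin algebras. It does not hold for every quantum projective space. We construct a noetherian Koszul Artin--Schelter regular algebra $B$ with Hilbert series $(1-t)^{-5}$ having a line module which is simple in $\rQgr B$. This quantum $\mb{P}^4$ has infinite descending chains of closed subcategories, and a closed subcategory which is not well-closed.
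\end{abstract}

\maketitle

\section{Introduction}

The closed subschemes of a projective scheme have some properties which are used constantly. They satisfy the descending chain condition, so that one can argue by noetherian induction. They have finite unions. Each has an ideal sheaf, along which one can blow up. In this paper we determine, for a large class of graded algebras, when these properties survive in noncommutative projective geometry.

Let $B$ be a noetherian connected graded algebra over a field $\kk$. Its \emph{noncommutative projective scheme} is the category $X = \rQgr B$ of graded right modules modulo torsion \cite{AZ94}. Write $\pi: \rGr B \to X$ for the quotient functor. The role of closed subschemes is played by the \emph{closed subcategories} of $X$, the full subcategories stable under subquotients, direct sums and products. Smith showed that one recovers the usual closed subschemes in the commutative case \cite[Theorem 4.1]{Smi02}. In general there are two basic sources of examples: graded ideals of $B$ \cite{Smi16}, and simple objects, such as those given by point modules \cite[Section 5]{Smi02}.

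Little has been known about the collection of all closed subcategories of $X$. The descending chain condition appears as a hypothesis in work of Smith \cite[Section 4]{Smi02} and Pappacena \cite{Pap02}. It holds in a category with a noetherian generator \cite{Let07}, but $X$ rarely has one. Van den Bergh's blowing up \cite{VdB01} requires a closed subcategory to be \emph{well-closed}, which means that there is a functor of tensoring with its ideal. Rogalski proved this property for closed points and for the subcategories given by graded ideals, under suitable hypotheses, and raised the problem of going further \cite{Rog17}. In \cite{Rog24} he described the closed subcategories of a quotient category, as a step toward understanding those of $\rQgr B$. He also found a quotient of the module category of a noetherian ring in which a union of two closed subcategories is not closed.

We assume that $B$ has a flat degeneration, over a valuation ring, to an algebra which is finite over its center (Hypothesis~\ref{hyp}). Passing to an associated graded ring is such a degeneration, and so is reduction modulo a prime. The hypothesis therefore covers filtered deformations of commutative rings, as well as skew polynomial rings and the three- and four-dimensional Sklyanin algebras at generic parameters.

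By an \emph{ideal} we mean an ideal of the $\mb{Z}$-algebra of $B$. This is a family of subspaces $N_{mn} \subseteq B_{n-m}$, for $m, n \in \mb{Z}$, such that $B_a N_{mn} B_b \subseteq N_{m-a,n+b}$. We call $N$ \emph{bisaturated} if, conversely, an element $x \in B_{n-m}$ lies in $N_{mn}$ whenever $B_a x B_b \subseteq N_{m-a,n+b}$ for all large $a$ and $b$. When $B$ is commutative and generated in degree one, these are the ideal sheaves of the diagonal of $\operatorname{Proj} B \times \operatorname{Proj} B$. Put
\[
Z(N) = \{ \pi(M) \mid M_m N_{mn} = 0 \ \text{for all}\ m, n \}.
\]
We say that a subcategory of $X$ is \emph{geometric} if it equals $Z(N)$ for a bisaturated ideal $N$. A \emph{fat point} is a simple object $\pi(M)$, where $M$ is finitely generated of GK-dimension one; ordinary points are included.

\begin{theorem}[Theorem~\ref{thm:geometric}, Theorem~\ref{thm:classification}]
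\label{thm:main1}
Let $B$ satisfy Hypothesis~\ref{hyp}, and let $X = \rQgr B$.
\begin{enumerate}
\item The map $N \mapsto Z(N)$ is an order-reversing embedding of the bisaturated ideals into the closed subcategories of $X$.
\item The geometric subcategories satisfy the descending chain condition, are stable under finite unions, and are well-closed.
\item A closed subcategory is geometric if all of its simple objects are fat points.
\end{enumerate}
\end{theorem}

A single simple object of higher GK-dimension turns out to destroy the chain condition. We thus obtain an exact criterion.

\begin{theorem}[Theorem~\ref{thm:dcc}]
\label{thm:main2}
Let $B$ satisfy Hypothesis~\ref{hyp}. The following are equivalent:
\begin{enumerate}
\item[(i)] $X = \rQgr B$ has the descending chain condition on closed subcategories.
\item[(ii)] Every simple object of $X$ is a fat point.
\item[(iii)] $N \mapsto Z(N)$ is a bijection from bisaturated ideals to closed subcategories.
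\end{enumerate}
If they fail, then the lattice of all subsets of $\mb{N}$ embeds in the poset of closed subcategories.
\end{theorem}

Condition (ii) is easy to check using normal elements, and it holds for many standard algebras (Corollary~\ref{cor:examples}). We also show that if $B$ is a domain generated in degree one whose function division ring has center $\kk$, then each proper geometric subcategory is annihilated by a nonzero graded ideal. This leads to a description of the closed subcategories of a Sklyanin plane (Example~\ref{ex:sklyanin}).

One might expect (ii) to hold at least for quantum projective spaces. Our third result shows that it does not.

\begin{theorem}[Theorem~\ref{thm:P4}]
\label{thm:main3}
Let $\operatorname{char} \kk = 0$. There is a noetherian Koszul Artin--Schelter regular domain $B$, with Hilbert series $(1-t)^{-5}$ and satisfying Hypothesis~\ref{hyp}, which has a line module whose image in $\rQgr B$ is simple. The category $\rQgr B$ fails the descending chain condition on closed subcategories, and has a closed subcategory which is not well-closed.
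\end{theorem}

The main difficulty in Theorem~\ref{thm:main1} is that a closed subcategory need not be stable under the degree shift. Its ideal therefore consists of infinitely many different one-sided ideals of $B$, and these must be bounded uniformly. A noetherian argument controls $N_{mn}$ only in a quadrant $m \ll 0 \ll n$. We use semicontinuity, first along rows and then along columns, to extend this control to all pairs with $n - m$ large (Theorem~\ref{thm:uniform}). The idea of studying a graded algebra through a specialization finite over its center is an old one; see for instance \cite{TV96}.

The use of $\mb{Z}$-algebra ideals for this problem is proposed in \cite{Rog24}, which announces a sequel that we have not seen. At the end of Section~\ref{sec:P4} we compare Theorem~\ref{thm:main3} with earlier examples and list the questions that we leave open.

\section{Background on graded modules and ideals}
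\label{sec:background}

Connected graded algebras are assumed to have finite-dimensional graded pieces. Modules are graded right modules unless we say otherwise, and $M(i)_n = M_{n+i}$. We write $\uHom$ and $\uExt$ for the graded Hom and Ext spaces. In this section $B$ is any noetherian connected graded $\kk$-algebra.

A module is \emph{torsion} if it is a union of finite-dimensional submodules. Let $\omega$ be the right adjoint of $\pi: \rGr B \to X = \rGr B/\rTors B$, and put $\mc{O} = \pi(B)$. The functor $\omega$ preserves injectives, products and direct sums. We call $W$ a \emph{section module} if $W \to \omega\pi(W)$ is an isomorphism. This is equivalent to the vanishing of $\uExt^i_B(\kk, W)$ for $i = 0, 1$. It is also equivalent to asking that $\Hom(-,W)$ invert every morphism with torsion kernel and cokernel. See \cite{AZ94} for these facts. Note that the kernel of a morphism from a section module to a torsionfree module is a section module. A one-sided graded ideal $I$ is \emph{saturated} if $B/I$ is torsionfree on that side.

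Let $A = \bigoplus_{m,n} A_{mn}$, with $A_{mn} = B_{n-m}$, be the $\mb{Z}$-algebra of $B$ \cite{BP94}, and let $N$ be an ideal of $A$. Its $m$th \emph{row} is the submodule $N_{m\bullet} = \bigoplus_n N_{mn}$ of $B(-m)$. When we treat a row as a right ideal of $B$, we mean its shift $N_{m\bullet}(m)$. The $n$th \emph{column} $N_{\bullet n}$ is the left ideal of $B$ with $N_{n-d,n}$ in degree $d$. We write $MN = \sum M_m N_{mn}$ for a module $M$, and we let $B_{\geq a} N$ be the ideal with entries $\sum_{b \geq a} B_b N_{m+b,n}$.

The results of \cite{Rog24} take the following form for $X$.

\begin{proposition}
\label{prop:rogalski}
The map $J \mapsto Z(J)$ is an anti-isomorphism onto the poset of closed subcategories of $X$ from the poset of ideals $J$ such that
\begin{enumerate}
\item[(C1)] every row of $A/J$ is torsionfree, and
\item[(C2)] every row of $J/B_{\geq a}J$ is torsion, for each $a \geq 0$.
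\end{enumerate}
For such $J$, an object $F$ lies in $Z(J)$ if and only if $\omega(F)J = 0$, and $\pi((A/J)_{m\bullet})$ is the largest quotient of $\mc{O}(-m)$ in $Z(J)$.
\end{proposition}
\begin{proof}
By \cite[Theorem 1.1]{Rog24}, the closed subcategories of $\rGr B$ are the categories $\{M \mid MJ = 0\}$, each for a unique ideal $J$. By \cite[Theorem 1.2]{Rog24}, $\pi$ identifies the closed subcategories of $X$ with those which are generated by torsionfree modules and stable under $\omega\pi$. Now apply \cite[Corollary 4.9]{Rog24}. The first property becomes (C1). The second says that $J_{m\bullet}/LJ$ is torsion for every $L \subseteq B(-m)$ of finite codimension, which is (C2). The last sentence follows from stability under $\omega\pi$ and the identity $\Hom_X(\mc{O}(-m), F) = \omega(F)_m$.
\end{proof}

If $N$ is an ideal, or a quotient of two ideals, define functors on $\rGr B$ by
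\[
M \otimes N = \bigoplus_n (M \otimes_B N_{\bullet n})_n, \qquad \mc{H}(N, M) = \bigoplus_m \Hom(N_{m\bullet}, M).
\]
Here $B$ acts on $\mc{H}(N,M)$ by $(\phi b)(x) = \phi(bx)$. These are the tensor and Hom functors of the $A$-bimodule $N$, so the first is left adjoint to the second. We have $\mc{H}(A,M) = M$.

Finally, let $Z$ be closed in $X$, and write $i^!F$ for the largest subobject of $F$ in $Z$. Up to isomorphism there is a unique left exact functor $G_Z: X \to X$ which is given by $E \mapsto E/i^!E$ on injective objects. One says that $Z$ is \emph{well-closed} if $G_Z$ has a left adjoint \cite{VdB01, Rog17}.

\section{Degenerations and bisaturated ideals}
\label{sec:degeneration}

Let $V$ be a valuation ring with fraction field $K$ and residue field $\kappa$. A \emph{lattice} in a finite-dimensional $K$-space is a finitely generated $V$-submodule which spans it. Finitely generated torsionfree $V$-modules are free. Hence a lattice is free, and its intersection with any subspace is a direct summand. A lattice in a graded space is a choice of lattice in each degree. In this section and the next we assume the following.

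\begin{hypothesis}
\label{hyp}
$B$ is a connected graded $\kk$-algebra. There are a field $K \supseteq \kk$, a valuation ring $V$ of $K$ with residue field $\kappa$, and a graded $V$-subalgebra $\mc{B}$ which is a lattice in $B \otimes_{\kk} K$, such that $\ol{B} = \mc{B} \otimes_V \kappa$ is a finitely generated $\kappa$-algebra and a finite module over its center.
\end{hypothesis}

We do not require that $V$ contain $\kk$, or that $B$ be generated in degree one. The hypothesis is left-right symmetric, and $\ol{B}$ satisfies it too, with the trivial valuation.

The center of $\ol{B}$ is finitely generated, by the Artin--Tate lemma. Taking powers of its generators, we fix $r \geq 1$ and a central subalgebra $R \subseteq \ol{B}$, generated by $R_r$, over which $\ol{B}$ is finite. Thus
\begin{equation}
\label{eq:finite}
\ol{B}_{a+r} = \ol{B}_a R_r \quad \text{for all}\ a \gg 0.
\end{equation}

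For a subspace $U \subseteq B_n$, let $\ol{U} \subseteq \ol{B}_n$ be the reduction of $(U \otimes K) \cap \mc{B}_n$. This operation preserves dimensions and inclusions, and $\ol{U}\, \ol{U'} \subseteq \ol{UU'}$. It takes one-sided graded ideals to one-sided graded ideals, so $B$ is noetherian because $\ol{B}$ is. It also takes an ideal $N$ of $A$ to an ideal $\ol{N}$ of the $\mb{Z}$-algebra $\ol{A}$ of $\ol{B}$.

There is a graded resolution $\mc{F}_{\bullet} \to V$ by free right $\mc{B}$-modules of finite rank, with $\mc{F}_0 = \mc{B}$ and with $\mc{F}_i$ generated in positive degrees for $i \geq 1$. Indeed, we may lift a minimal resolution of $\kappa$ over $\ol{B}$ one step at a time. Lifted generators still generate, by Nakayama's lemma in each degree. Each kernel is a $V$-direct summand in each degree, so it commutes with reduction. Then $\mc{F}_{\bullet} \otimes K$ and $\mc{F}_{\bullet} \otimes \kappa$ resolve the trivial modules over $B \otimes K$ and $\ol{B}$. We compare them by means of the following observation.

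\begin{lemma}
\label{lem:rank}
Let $C^{\bullet}$ be a complex of free $V$-modules of finite rank. Then $\dim H^i(C \otimes K) \leq \dim H^i(C \otimes \kappa)$. If $H^i(C \otimes \kappa) = 0$, then each of the differentials $d^{i-1}$, $d^i$ has the same rank over $K$ as over $\kappa$.
\end{lemma}
\begin{proof}
The rank of a matrix over $\kappa$ is at most its rank over $K$. The ranks of $d^{i-1}$ and $d^i$ over $K$ add up to at most the rank of $C^i$.
\end{proof}

\begin{lemma}
\label{lem:basic}
Let $M$ be a finitely generated $B$-module.
\begin{enumerate}
\item $M \otimes K$ has a $\mc{B}$-stable lattice $\mc{M}$ whose reduction $\ol{M}$ is a finitely generated $\ol{B}$-module. In particular, on each residue class modulo $r$, $\dim M_n$ is a polynomial in $n$ for $n \gg 0$.
\item Each $\uExt^i_B(\kk, M)$ is finite-dimensional.
\item If $M$ is torsionfree, then $\omega\pi(M)$ has finite-dimensional graded pieces and agrees with $M$ in large degrees.
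\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the $\mc{B}$-span of a finite set of homogeneous generators. Its reduction is a finite $R$-module with the same Hilbert function as $M$.

(2) The space $\uExt^i_{\ol{B}}(\kappa, \ol{M})$ is a finite $R$-module annihilated by $R_{>0}$, so it is finite-dimensional. Apply Lemma~\ref{lem:rank} to $\uHom_{\mc{B}}(\mc{F}_{\bullet}, \mc{M})$ in each degree.

(3) Put $W = \omega\pi(M)$. The torsion module $W/M$ has socle $\uExt^1_B(\kk,M)$, so it vanishes in large degrees. Multiplication by generators of $B$, of degrees $d_j > 0$, embeds $W_n$ in $\bigoplus_j W_{n+d_j}$. So $\dim W_n < \infty$ by descending induction.
\end{proof}

\begin{definition}
The \emph{bisaturation} of an ideal $N$ is the ideal $N^{\sharp}$ with
\[
N^{\sharp}_{mn} = \{ x \in B_{n-m} \mid B_a x B_b \subseteq N_{m-a,n+b} \ \text{for all}\ a, b \gg 0 \}.
\]
Thus $N$ is bisaturated if and only if $N = N^{\sharp}$.
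\end{definition}

The rows and columns of a bisaturated ideal are saturated one-sided ideals. Clearly $N^{\sharp}$ depends only on the spaces $N_{mn}$ with $m \leq -e$ and $n \geq e$, for any fixed $e$.

\begin{lemma}
\label{lem:quadrant}
\begin{enumerate}
\item For each ideal $N$ of $A$ there is $e$ such that $N_{mn} = N^{\sharp}_{mn}$ whenever $m \leq -e$ and $n \geq e$. Hence $N^{\sharp}$ is bisaturated.
\item The bisaturated ideals of $A$ satisfy the ascending chain condition.
\item If $L$ is a bisaturated ideal of $\ol{A}$, then $L_{mn} = L_{m+r,n+r}$ as subspaces of $\ol{B}_{n-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:finite}, $\bigoplus_{m \leq 0 \leq n} \ol{A}_{mn}$ is a finite module over the noetherian ring $R \otimes_{\kappa} R$, where the two factors act on the left and on the right. So an ascending chain of ideals of $\ol{A}$ stabilizes on the quadrant $m \leq 0 \leq n$. Since $N \mapsto \ol{N}$ preserves dimensions, the same is true in $A$. A bisaturated ideal is determined by this quadrant, which proves (2).

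It also follows that there are finitely many elements $x_j \in N^{\sharp}_{m_j n_j}$ with $N^{\sharp}_{mn} = \sum_j B_{m_j - m}\, x_j B_{n - n_j}$ throughout the quadrant. This sum lies in $N_{mn}$ once $-m$ and $n$ are large, which proves (1).

For (3), let $x \in \ol{B}_{n-m}$. Since $R$ is central, \eqref{eq:finite} gives $\ol{B}_a x \ol{B}_{b+r} = \ol{B}_{a+r} x \ol{B}_b$ for $a, b \gg 0$. Each of the conditions $x \in L_{mn}$ and $x \in L_{m+r,n+r}$ says that this space lies in $L_{m-a,n+b+r}$ for all $a, b \gg 0$.
\end{proof}

The reduction of a saturated right ideal need not be saturated. The next lemma bounds the defect, using only information from the special fiber.

\begin{lemma}
\label{lem:defect}
Let $I$ be a saturated right ideal of $B$, and let $L \supseteq \ol{I}$ be a graded right ideal of $\ol{B}$ with $L/\ol{I}$ finite-dimensional. If $\uExt^1_{\ol{B}}(\kappa, \ol{B}/L)_n = 0$ for all $n \geq c$, then $\ol{I}_n = L_n$ for all $n \geq c$.
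\end{lemma}
\begin{proof}
Put $T = L/\ol{I}$. Suppose that $T \neq 0$ and that its top degree $n$ is at least $c$. Since $\mc{F}_1$ is generated in positive degrees, $\uExt^1_{\ol{B}}(\kappa, T)_n = 0$. Therefore $\uExt^1_{\ol{B}}(\kappa, \ol{B}/\ol{I})_n = 0$.

Let $\mc{M}$ be the image of $\mc{B}$ in $(B/I) \otimes K$, a lattice with reduction $\ol{B}/\ol{I}$. Let $C^{\bullet} = \uHom_{\mc{B}}(\mc{F}_{\bullet}, \mc{M})_n$. We have just seen that $H^1(C \otimes \kappa) = 0$. By Lemma~\ref{lem:rank}, $d^0$ has the same rank over $K$ and over $\kappa$. Over $K$ it is injective, since $B/I$ is torsionfree. Over $\kappa$ its kernel contains $T_n \neq 0$. This is a contradiction.
\end{proof}

We now prove the uniform bound on which the rest of the theory depends.

\begin{theorem}
\label{thm:uniform}
Let $N$ be a bisaturated ideal of $A$, and put $L = (\ol{N})^{\sharp}$.
\begin{enumerate}
\item There is $c$ such that $\ol{N}_{mn} = L_{mn}$ whenever $n - m \geq c$. In particular, $\dim N_{mn} = \dim N_{m+r,n+r}$ in this range.
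\item For each $i$ there is $c_i$ such that $\Tor_i^B(\kk, N_{\bullet n})_d = 0$ for all $n \in \mb{Z}$ and all $d > c_i$.
\item We may choose $c_0$ so that all rows and columns of $N$, as one-sided ideals of $B$, are generated in degrees at most $c_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lem:quadrant}(3), only finitely many one-sided ideals of $\ol{B}$ occur as rows and columns of $L$. By Lemma~\ref{lem:basic}(2) for $\ol{B}$, there is a single $c$ for which they all satisfy the vanishing assumption of Lemma~\ref{lem:defect}, on the appropriate side. By Lemma~\ref{lem:quadrant}(1) for $\ol{B}$, there is $e$ with $\ol{N}_{mn} = L_{mn}$ for $m \leq -e$ and $n \geq e$.

Fix $m \leq -e$. The $m$th rows of $\ol{N}$ and $L$ agree in large degrees, and the $m$th row of $N$ is saturated. Lemma~\ref{lem:defect} gives
\[
\ol{N}_{mn} = L_{mn} \quad \text{whenever}\ m \leq -e \ \text{and}\ n - m \geq c.
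\]
Now fix an arbitrary $n \in \mb{Z}$. The displayed equality applies to all $m \ll 0$, so the $n$th columns of $\ol{N}$ and $L$ agree in large degrees. The $n$th column of $N$ is saturated. By the left-handed version of Lemma~\ref{lem:defect}, $\ol{N}_{mn} = L_{mn}$ for all $m$ with $n - m \geq c$.

(2) Lemma~\ref{lem:rank}, applied to the tensor product of $\mc{F}_{\bullet}$ with the lattice $(N_{\bullet n} \otimes K) \cap \mc{B}$, gives
\[
\dim \Tor_i^B(\kk, N_{\bullet n})_d \leq \dim \Tor_i^{\ol{B}}(\kappa, \ol{N}_{\bullet n})_d.
\]
Let $e_i$ bound the degrees of the generators of $\mc{F}_0, \dots, \mc{F}_{i+1}$. For $d \geq c + e_i$, the right side involves only the part of $\ol{N}_{\bullet n}$ of degree at least $c$. By (1) it is then equal to $\dim \Tor_i^{\ol{B}}(\kappa, L_{\bullet n})_d$. There are finitely many different $L_{\bullet n}$, and each has finite-dimensional $\Tor_i$.

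(3) This is the case $i = 0$ of (2), together with its analog for rows.
\end{proof}

\section{Geometric subcategories and simple objects}
\label{sec:main}

We keep Hypothesis~\ref{hyp}, and write $X = \rQgr B$. The \emph{union} $Z_1 \cup Z_2$ of two closed subcategories consists of the subquotients of the objects $F_1 \oplus F_2$ with $F_i \in Z_i$ \cite{Smi02}.

\begin{lemma}
\label{lem:section}
If $N$ is bisaturated and $W$ is a section module, then $\mc{H}(N, W)$ is a section module.
\end{lemma}
\begin{proof}
The $i$th left derived functor of $- \otimes N$ sends $\kk(-m)$ to the module with $\Tor_i^B(\kk, N_{\bullet n})_{n-m}$ in degree $n$. This is finite-dimensional by Theorem~\ref{thm:uniform}(2). Taking extensions and direct limits, we see that these functors send torsion modules to torsion modules. The cases $i = 0, 1$ show that $- \otimes N$ preserves the class of morphisms with torsion kernel and cokernel. So $\Hom(-, \mc{H}(N,W)) = \Hom(- \otimes N, W)$ inverts all such morphisms.
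\end{proof}

\begin{theorem}
\label{thm:geometric}
\begin{enumerate}
\item Every bisaturated ideal satisfies (C1) and (C2). Thus $N \mapsto Z(N)$ is an order-reversing embedding of the bisaturated ideals into the closed subcategories of $X$.
\item The geometric subcategories satisfy the descending chain condition and are stable under finite unions.
\item Every geometric subcategory is well-closed.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $N$ be bisaturated. Condition (C1) is clear. The columns of $N$ are generated in degrees at most $c_0$, so $N_{mn} = (B_{\geq a}N)_{mn}$ as soon as $n - m \geq a + c_0$. This gives (C2), and Proposition~\ref{prop:rogalski} applies.

(2) The chain condition follows from (1) and Lemma~\ref{lem:quadrant}(2). We have $Z(N) \cup Z(N') = Z(N \cap N')$ by \cite[Propositions 6.5(2) and 6.6(1)]{Rog24}, and an intersection of bisaturated ideals is bisaturated.

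(3) Let $Z = Z(N)$ with $N$ bisaturated, and define a left exact functor by $G(F) = \pi\mc{H}(N, \omega F)$. If $E$ is injective in $X$, then $\omega E$ is injective, so the sequence
\[
0 \to \mc{H}(A/N, \omega E) \to \omega E \to \mc{H}(N, \omega E) \to 0
\]
is exact. The first term is the largest submodule of $\omega E$ annihilated by $N$, and $\pi$ sends it to $i^!E$. Hence $G \cong G_Z$. By Lemma~\ref{lem:section}, $\omega G(F) = \mc{H}(N, \omega F)$. Therefore
\[
\Hom_X(F', G(F)) = \Hom(\omega F', \mc{H}(N, \omega F)) = \Hom_X(\pi(\omega F' \otimes N), F),
\]
and $G$ has a left adjoint.
\end{proof}

To decide which closed subcategories are geometric, we need to understand section modules in negative degrees.

\begin{lemma}
\label{lem:periodic}
Let $M \neq 0$ be a finitely generated torsionfree module with bounded Hilbert function. Then the Hilbert function of $W = \omega\pi(M)$ is periodic on all of $\mb{Z}$. In particular, $W_n \neq 0$ for infinitely many $n < 0$.
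\end{lemma}
\begin{proof}
Choose $\mc{M}$ as in Lemma~\ref{lem:basic}(1). Then $\ol{M}$ is a finite $R$-module of dimension one. Choose a homogeneous $z \in R_{>0}$ with $\ol{M}/\ol{M}z$ finite-dimensional. The kernel of $z$ on $\ol{M}$ is then also finite-dimensional. So $W' = \ol{M}[z^{-1}]$ agrees with $\ol{M}$ in large degrees, and it has a periodic Hilbert function. The central element $z$ acts bijectively on $W'$ and as zero on $\kappa$. Hence $\uExt^i_{\ol{B}}(\kappa, W') = 0$ for all $i$.

We claim that for every $n$, the module $(W \otimes K)_{\geq n}$ has a $\mc{B}$-stable lattice $\mc{W}_{\geq n}$ whose reduction is isomorphic to $W'_{\geq n}$. This will prove the lemma. For $n \gg 0$ we take $\mc{M}_{\geq n}$, using Lemma~\ref{lem:basic}(3).

Suppose that $\mc{W}_{\geq n+1}$ has been found, and let $C^{\bullet} = \uHom_{\mc{B}}(\mc{F}_{\bullet}, \mc{W}_{\geq n+1})_n$. Recall that $\mc{F}_i$ is generated in positive degrees for $i \geq 1$. So in cohomological degrees at least one, $C \otimes K$ and $C \otimes \kappa$ agree with the complexes computing $\uExt^{\bullet}_B(\kk, W)_n \otimes K$ and $\uExt^{\bullet}_{\ol{B}}(\kappa, W')_n$. Since $\uExt^0$ and $\uExt^1$ vanish in both cases, the kernel of $d^1$ is $W_n \otimes K$ over $K$ and is $W'_n$ over $\kappa$. Moreover $H^2(C \otimes \kappa) = 0$. By Lemma~\ref{lem:rank}, $d^1$ has the same rank over both fields. It follows that $\mc{W}_n = \ker (d^1: C^1 \to C^2)$ is a lattice in $W_n \otimes K$ with reduction $W'_n$. The components of the inclusion $\mc{W}_n \subseteq C^1$ are the multiplications by a set of generators of the right ideal $\mc{B}_{>0}$. So $\mc{W}_n \oplus \mc{W}_{\geq n+1}$ is $\mc{B}$-stable, and its reduction is $W'_{\geq n}$.
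\end{proof}

By Lemma~\ref{lem:basic}(1), a finitely generated module has GK-dimension at most one exactly when its Hilbert function is bounded. Thus Lemma~\ref{lem:periodic} applies to fat points.

\begin{theorem}
\label{thm:classification}
Let $Z$ be a closed subcategory of $X$. If every simple object of $Z$ is a fat point, then $Z$ is geometric.
\end{theorem}
\begin{proof}
Write $Z = Z(J)$ as in Proposition~\ref{prop:rogalski}, and put $N = J^{\sharp}$. The rows of $N/J$ are torsionfree by (C1). For $m \ll 0$ the $m$th row is finite-dimensional, by Lemma~\ref{lem:quadrant}(1), so it is zero.

Suppose that some row $(N/J)_{m_0\bullet}$ is not zero. Its image under $\pi$ is a nonzero noetherian object of $Z$, so it has a simple quotient $p \in Z$. By assumption $p$ is a fat point, and so $W = \omega(p)$ has bounded Hilbert function. Put $G = \mc{H}(N/J, W)$. Then $G_{m_0} \neq 0$, while $G_m = 0$ for $m \ll 0$.

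Consider the exact sequence
\[
0 \to G \to \mc{H}(N, W) \to \mc{H}(J, W).
\]
The middle term is a section module by Lemma~\ref{lem:section}. The last term is torsionfree. Indeed, if $\phi: J_{m\bullet} \to W$ satisfies $\phi B_{\geq a} = 0$, then $\phi$ vanishes on $(B_{\geq a}J)_{m\bullet}$. By (C2) its image is torsion, so $\phi = 0$. We conclude that $G$ is a section module. Furthermore, Theorem~\ref{thm:uniform}(3) gives
\[
\dim G_m \leq \dim \Hom(N_{m\bullet}, W) \leq \sum_{d=0}^{c_0} \dim B_d \cdot \dim W_{m+d},
\]
so $G$ has bounded Hilbert function.

Let $M$ be a nonzero finitely generated submodule of $G$. Then $\omega\pi(M) \subseteq G$ vanishes in all very negative degrees. This contradicts Lemma~\ref{lem:periodic}. Hence $J = N$.
\end{proof}

Next we examine the simple objects which are not fat points.

\begin{proposition}
\label{prop:simple}
Let $p$ be a simple object of $X$ which is not a fat point, and let $W = \omega(p)$.
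\begin{enumerate}
\item $W_m = 0$ for all $m \ll 0$.
\item For $\Sigma \subseteq \mb{N}$, let $Z_{\Sigma}$ consist of the direct sums of copies of the objects $p(-i)$ with $i \in \Sigma$. Then $Z_{\Sigma}$ is closed in $X$, and $Z_{\Sigma} \subseteq Z_{\Sigma'}$ if and only if $\Sigma \subseteq \Sigma'$.
\end{enumerate}
\end{proposition}
\begin{proof}
The graded pieces of $W$ are finite-dimensional, by Lemma~\ref{lem:basic}(3). Products in $\rGr B$ are formed degree by degree, so
\begin{equation}
\label{eq:product}
\prod_{\alpha} (W \otimes_{\kk} U_{\alpha}) = W \otimes_{\kk} \prod_{\alpha} U_{\alpha}
\end{equation}
for any vector spaces $U_{\alpha}$. In $X$ we have $\prod F_{\alpha} = \pi(\prod \omega F_{\alpha})$. Hence the direct sums of copies of $p$ form a closed subcategory, as in \cite[Theorem 5.5]{Smi02}. Write it as $Z(J)$, with $J$ satisfying (C1) and (C2).

(1) The largest quotient of $\mc{O}(-m)$ in $Z(J)$ is
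\[
\pi((A/J)_{m\bullet}) \cong p^{\oplus \ell_m}, \qquad \text{where}\ \ell_m = \dim W_m / \dim \End_X(p).
\]
Suppose that $W_m \neq 0$ for infinitely many $m < 0$. As in the previous proof, $J$ and $J^{\sharp}$ have the same $m$th row for $m \ll 0$. So $Z(J^{\sharp})$ is a nonzero closed subcategory of $Z(J)$. It must equal $Z(J)$, and therefore $J = J^{\sharp}$. For each fixed $m$, Theorem~\ref{thm:uniform}(1) now gives
\[
\ell_m \dim W_n = \ell_{m+r} \dim W_{n+r} \quad \text{for all}\ n \gg 0.
\]
Let $n \to \infty$ in a residue class modulo $r$ on which $\dim W_n$ is eventually a nonzero polynomial. Then $\dim W_{n+r}/\dim W_n \to 1$, so $\ell_m = \ell_{m+r}$. Thus $W$ has bounded Hilbert function, and $p$ is a fat point, contrary to assumption.

(2) The category $Z_{\Sigma}$ is semisimple, so only products need attention. Let $F_{\alpha} = \bigoplus_{i \in \Sigma} p(-i) \otimes U_{\alpha i}$. By (1), only finitely many of the modules $W(-i)$ with $i \geq 0$ are nonzero in any given degree. Together with \eqref{eq:product}, this gives
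\[
\prod_{\alpha} \omega F_{\alpha} = \prod_{\alpha} \bigoplus_{i \in \Sigma} W(-i) \otimes U_{\alpha i} = \bigoplus_{i \in \Sigma} W(-i) \otimes \prod_{\alpha} U_{\alpha i}.
\]
So $\prod F_{\alpha} \in Z_{\Sigma}$. The objects $p(-i)$ are pairwise nonisomorphic, because the modules $W(-i)$ begin in different degrees. This proves the last statement.
\end{proof}

\begin{theorem}
\label{thm:dcc}
The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has the descending chain condition on closed subcategories.
\item[(ii)] Every simple object of $X$ is a fat point.
\item[(iii)] Every closed subcategory of $X$ is geometric.
\end{enumerate}
When they hold, every closed subcategory is well-closed, and finite unions of closed subcategories are closed. When they fail, the lattice of subsets of $\mb{N}$ embeds in the poset of closed subcategories.
\end{theorem}
\begin{proof}
If (ii) fails, then Proposition~\ref{prop:simple}(2) gives the embedding, and (i) fails. Theorem~\ref{thm:classification} shows that (ii) implies (iii). Theorem~\ref{thm:geometric} shows that (iii) implies (i), and gives the remaining statements.
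\end{proof}

\section{Examples}
\label{sec:examples}

We first give two ways of verifying Hypothesis~\ref{hyp}. Note that the hypothesis passes to a factor ring $B/I$, which degenerates to $\ol{B}/\ol{I}$.

\begin{example}
\label{ex:filtered}
Let $B$ have an exhaustive algebra filtration $F_0 \subseteq F_1 \subseteq \cdots$ by graded subspaces. Take $K = \kk(t)$, $V = \kk[t]_{(t)}$ and $\mc{B} = \sum_i t^i V F_i$. Then $\ol{B}$ is the associated graded ring. So the hypothesis holds whenever that ring is commutative and finitely generated. This applies to the enveloping algebra of a finite-dimensional positively graded Lie algebra. It also applies to the homogenized enveloping algebra of any finite-dimensional Lie algebra.
\end{example}

\begin{example}
\label{ex:modp}
Suppose that $B$ has a finite presentation over a finitely generated subring $\Lambda \subseteq \kk$. Let $\mf{n}$ be a maximal ideal of $\Lambda$, so that $\Lambda/\mf{n}$ is a finite field. Suppose that the algebra defined by the reduced presentation has the same Hilbert series as $B$ and is finite over its center. The graded pieces of the algebra defined over $\Lambda_{\mf{n}}$ are then free. So the hypothesis holds, with $V$ any valuation ring of $\kk$ dominating $\Lambda_{\mf{n}}$. Here are three instances.
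\begin{enumerate}
\item For a skew polynomial ring, with relations $x_jx_i = q_{ij}x_ix_j$, let $\Lambda$ be generated by the $q_{ij}^{\pm 1}$. The $q_{ij}$ reduce to roots of unity.
\item Let $B$ be Artin--Schelter regular of dimension three and generated in degree one. Regularity is equivalent to the presentation being standard and nondegenerate \cite[Theorem 1]{ATV90}. For suitable $\Lambda$ these conditions persist in the reduction, which then has the same Hilbert series. Such an algebra is finite over its center if the automorphism $\sigma$ of its point scheme has finite order \cite[Theorem II]{ATV91}. Over a finite field this is automatic, since the point scheme is a projective curve, $\mb{P}^2$ or $\mb{P}^1 \times \mb{P}^1$.
\item Let $B$ be a four-dimensional Sklyanin algebra, with $\operatorname{char} \kk \neq 2$ and parameters different from $0, \pm 1$. Choose $\Lambda$ so that these conditions persist. The Hilbert series is unchanged \cite{SS92}. The translation of the associated elliptic curve acquires finite order, so the reduction is finite over its center; see \cite{ST94}.
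\end{enumerate}
\end{example}

Normal elements give a simple test for condition (ii) of Theorem~\ref{thm:dcc}.

\begin{lemma}
\label{lem:normal}
Let $B$ be noetherian and connected graded, and let $g \in B_d$ be normal, with $d > 0$. A simple object of $\rQgr B$ is either a fat point or an object of $\rQgr B/(g)$.
\end{lemma}
\begin{proof}
Write the object as $\pi(M)$, with $M$ finitely generated and torsionfree. Every nonzero submodule of $M$ has finite codimension. The image and kernel of multiplication by $g$ are submodules. If $Mg \neq 0$, then $Mg$ has finite codimension. In particular it is infinite-dimensional, so the kernel must be zero. Hence $\dim M_{n+d} = \dim M_n$ for $n \gg 0$.
\end{proof}

\begin{corollary}
\label{cor:examples}
The equivalent conditions of Theorem~\ref{thm:dcc} hold for the enveloping algebras in Example~\ref{ex:filtered}, for the algebras (1)--(3) in Example~\ref{ex:modp}, and for all of their graded factor rings.
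\end{corollary}
\begin{proof}
Condition (ii) passes to factor rings. For the enveloping algebras and the skew polynomial rings, the augmentation ideal is generated by a normalizing sequence of homogeneous elements, and we apply Lemma~\ref{lem:normal} repeatedly. In the other two cases, factoring out at most two normal elements leaves a twisted homogeneous coordinate ring $B(E, \mc{L}, \sigma)$ with $\mc{L}$ $\sigma$-ample \cite{ATV90, SS92}. Its noncommutative projective scheme is $\Qcoh E$ \cite{AV90}. The simple objects there are skyscraper sheaves, whose graded modules have constant Hilbert function.
\end{proof}

The uniform bound also limits how far a closed subcategory can be from those given by graded ideals. The proof uses the classical density argument for central simple rings.

\begin{proposition}
\label{prop:center}
Let $B$ be a domain, generated in degree one, which satisfies Hypothesis~\ref{hyp}. Suppose that the degree zero part $D$ of its graded quotient ring has center $\kk$. Then every geometric subcategory $Z \neq \rQgr B$ lies in $\rQgr B/(h)$ for some nonzero homogeneous $h \in B$.
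\end{proposition}
\begin{proof}
Write $Z = Z(N)$, with $N \neq 0$ bisaturated. Since $B$ is a domain, $N_{mn} \neq 0$ for $m \ll 0 \ll n$. By Theorem~\ref{thm:uniform}(1), every row of $N$ is nonzero. By Theorem~\ref{thm:uniform}(3), $N_{m,m+c_0} \neq 0$ for every $m$.

Let $v_1, \dots, v_s$ be a basis of $B_{c_0}$. The $D \otimes D^{\mathrm{op}}$-module $D$ is simple, with endomorphism ring $\kk$. By the density theorem there are finitely many $a_{ji}, b_{ji} \in D$ such that $\sum_i a_{ji} (v_1^{-1} v_l) b_{ji} = \delta_{jl}$ for all $j, l$. Choose nonzero homogeneous $u, w \in B$ so that all $u a_{ji} v_1^{-1}$ and $b_{ji} w$ lie in $B$, and put $h = uw$.

Given $m$, take $f = \sum \lambda_l v_l \in N_{m,m+c_0}$ with some $\lambda_j \neq 0$. Then
\[
\lambda_j h = \sum_i (u a_{ji} v_1^{-1})\, f\, (b_{ji} w) \in N_{m', m' + \deg h}, \qquad \text{where}\ m' = m + c_0 - \deg u.
\]
As $m$ was arbitrary, every module annihilated by $N$ is annihilated by $h$.
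\end{proof}

\begin{example}
\label{ex:sklyanin}
Let $\kk$ be algebraically closed, and let $S$ be a three-dimensional Sklyanin algebra whose translation $\sigma$ has infinite order. Let $g \in S_3$ be the central element such that $S/(g)$ is the domain $B(E, \mc{L}, \sigma)$. We claim that the proper closed subcategories of $\rQgr S$ are exactly the Gabriel products
\[
\rQgr S/(g^a) * Z_0, \qquad a \geq 0,
\]
where $Z_0$ is a closed subcategory whose noetherian objects have finite length, with composition factors in a finite set of points of $E$. Here $Z * Z_0$ consists of the objects having a subobject in $Z_0$ with quotient in $Z$. Such products are closed \cite[Proposition 3.3.6]{VdB01}. They are proper, since their noetherian objects come from modules of GK-dimension at most two.

For the converse, we use that the ring $S[g^{-1}]_0$ is simple \cite[Theorem I]{ATV91}. Hence a nonzero central element of its quotient division ring is a unit of $S[g^{-1}]_0$. These units are scalars, since $S/(g)$ is a domain. Simplicity also shows that each nonzero graded ideal of $S$ contains a power of $g$. By Corollary~\ref{cor:examples} and Proposition~\ref{prop:center}, a proper closed subcategory is $Z(N)$ for a bisaturated ideal $N$ which contains some $g^b$ in every row.

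Let $a$ be maximal such that all $N_{mn}$ lie in $g^aS$, and define $N'$ by $N_{m-3a,n} = g^a N'_{mn}$. Then $N'$ is a bisaturated ideal and $MN = (Mg^a)N'$. So $Z(N) = \rQgr S/(g^a) * Z_0$, with $Z_0 = Z(N')$. By maximality of $a$, the intersection of $Z_0$ with $\rQgr S/(g) \simeq \Qcoh E$ is a proper closed subcategory of $\Qcoh E$. It is therefore a finite subscheme \cite[Theorem 4.1]{Smi02}. Since $g^b$ annihilates $Z_0$, filtering by powers of $g$ shows that $Z_0$ has the stated form.
\end{example}

\section{A quantum projective space containing a line with no points}
\label{sec:P4}

In this section $\operatorname{char} \kk = 0$. The polynomial ring $P = \kk[x,y]$ is a simple module over its ring of differential operators. We will retain enough of these operators to keep $P$ simple modulo torsion, using only operators of positive degree. Consider the quadratic vector fields
\[
\xi_1 = x^2 \partial_x - 4xy\, \partial_y, \qquad \xi_2 = -4xy\, \partial_x + y^2 \partial_y, \qquad \xi_3 = y^2 \partial_x - x^2 \partial_y.
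\]
They were found as the quadratic vector fields annihilating the class of $x^{-4}y^{-1} + x^{-1}y^{-4}$ in $P_{xy}/(P_x + P_y)$, although we will not use this.

Let $U$ be the algebra with generators $x, y, e_1, e_2, e_3$ of degree one and the ten quadratic relations
\begin{gather}
[x,y] = 0, \qquad [e_i, x] = \xi_i(x), \qquad [e_i, y] = \xi_i(y) \qquad (i = 1,2,3), \notag \\
[e_1,e_2] = 4ye_1 - 4xe_2, \qquad [e_1,e_3] = 4ye_2 + 6xe_3, \qquad [e_2,e_3] = -4xe_1 + 6ye_3. \label{eq:brackets}
\end{gather}
Put $B = U^{\mathrm{op}}$, so that right $B$-modules are left $U$-modules. Evaluating on $x$ and $y$ shows that the $\xi_i$ satisfy \eqref{eq:brackets}. The values of the two sides on $(x,y)$ are, for the three relations in turn,
\[
(20x^2y,\ -20xy^2), \qquad (-10xy^2,\ 4y^3 - 6x^3), \qquad (6y^3 - 4x^3,\ 10x^2y).
\]
Hence $P$ and its localizations $P_x$, $P_y$, $P_{xy}$ are graded $B$-modules, with $e_i$ acting as $\xi_i$. The module $P$ is cyclic with Hilbert series $(1-t)^{-2}$; that is, it is a line module.

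\begin{theorem}
\label{thm:P4}
Let $B$ be as above, and let $X = \rQgr B$.
\begin{enumerate}
\item $B$ is a noetherian Koszul domain with Hilbert series $(1-t)^{-5}$ which satisfies Hypothesis~\ref{hyp}. It is Artin--Schelter regular of dimension five, Auslander regular and Cohen--Macaulay.
\item The object $p = \pi(P)$ is simple, and $\omega(p) = P$.
\item The categories $Z_{\Sigma}$ of Proposition~\ref{prop:simple} are distinct closed subcategories of $X$. So $X$ fails the descending chain condition.
\item The closed subcategory $Z_{\mb{N}}$ is not well-closed.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\mf{L}$ be the free $P$-module on $e_1, e_2, e_3$. Define the anchor map by $e_i \mapsto \xi_i$, and extend \eqref{eq:brackets} to an alternating bracket on $\mf{L}$ by the Leibniz rule. We saw that the anchor preserves brackets. The Jacobi expression is therefore $P$-trilinear and alternating, so it is enough to test it on $e_1, e_2, e_3$. We find
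\begin{align*}
[e_1,[e_2,e_3]] &= -4x^2e_1 + 24y^2e_2 + 12xy\,e_3, \\
[e_2,[e_3,e_1]] &= 24x^2e_1 - 4y^2e_2 - 12xy\,e_3, \\
[e_3,[e_1,e_2]] &= -20x^2e_1 - 20y^2e_2,
\end{align*}
and the sum is zero. Thus $\mf{L}$ is a Lie--Rinehart algebra over $P$, and $U$ is its enveloping algebra. By Rinehart's PBW theorem \cite[Theorem 3.1]{Rin63}, the ordered monomials in $x, y, e_1, e_2, e_3$ form a basis of $U$. This gives the Hilbert series. It also shows that $U$ is Koszul \cite{Pri70}, and hence of global dimension five.

Filter $U$ by giving $x, y$ weight one and the $e_i$ weight two. The associated graded ring is a commutative polynomial ring in five variables. So $U$ is a noetherian domain, and Example~\ref{ex:filtered} applies. The Auslander regular and Cohen--Macaulay properties lift from the associated graded ring \cite[Lemma 4.4]{SZ94}. They imply the Artin--Schelter Gorenstein condition \cite[Theorem 6.3]{Lev92}. All of these properties pass to $B = U^{\mathrm{op}}$.

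(2) Put $\mf{m} = (x,y) \subseteq P$. The $2 \times 2$ minors of the coefficient matrix of $\xi_1, \xi_2, \xi_3$ are
\[
-15x^2y^2, \qquad 4xy^3 - x^4, \qquad 4x^3y - y^4.
\]
Their only common zero is the origin, so the ideal they generate contains some $\mf{m}^s$. By Cramer's rule, $\mf{m}^s \partial_x$ and $\mf{m}^s \partial_y$ lie in $\sum_i P\xi_i$.

Let $I$ be a nonzero graded submodule of $P$. Let $I'$ be the set of $f \in P$ such that $\mf{m}^a f \subseteq I$ for some $a$. For such $f$ and $a$, take $g \in \mf{m}^{a+1}$, $h \in \mf{m}^s$ and $\partial \in \{\partial_x, \partial_y\}$. Then
\[
hg\, \partial(f) = h\, \partial(gf) - hf\, \partial(g) \in I.
\]
So $I'$ is stable under both partial derivatives. Since $\operatorname{char} \kk = 0$, it contains $1$. Thus $I$ has finite codimension, and $p$ is simple.

Next we show that $P_x$ is a section module. Let $W = \omega\pi(P_x) \supseteq P_x$, and let $T \subseteq W$ consist of the elements annihilated by a power of $x$. If $x^a w = 0$, then
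\[
x^{a+1} e_i w = e_i x^{a+1} w - (a+1)\, \xi_i(x)\, x^a w = 0,
\]
so $T$ is a submodule. It meets $P_x$ trivially, so it embeds in the torsion module $W/P_x$. Since $W$ is torsionfree, $T = 0$. Any $w \in W$ satisfies $x^a w \in P_x$ for some $a$, and so $x^a w = x^a f$ with $f \in P_x$. Then $w - f \in T$, and we conclude that $W = P_x$. Likewise $P_y$ is a section module. So is $P$, as the kernel of the map from $P_x \oplus P_y$ to the torsionfree module $P_{xy}$.

(3) The module $P$ has GK-dimension two, so Proposition~\ref{prop:simple}(2) applies.

(4) The module $H = P_{xy}/(P_x + P_y)$ is nonzero exactly in degrees at most $-2$. In particular it is torsion, and
\[
0 \to p \to \pi(P_x \oplus P_y) \to \pi(P_{xy}) \to 0
\]
is exact in $X$. Shift by $-i$ and apply $\Hom_X(\mc{O}, -)$. Since $P_x \oplus P_y$ is a section module and $P_{xy}$ is torsionfree, $H_{-i}$ embeds in $\Ext^1_X(\mc{O}, p(-i))$. This group is therefore nonzero for every $i \geq 2$.

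Suppose that $Z = Z_{\mb{N}}$ is well-closed. By \cite[Theorem 1.1]{Rog17}, there is then an epimorphism $F \to \mc{O}$ which lifts through every epimorphism onto $\mc{O}$ whose kernel is an injective object of $Z$. We may replace $F$ by a noetherian subobject which still maps onto $\mc{O}$. Let $F'$ be the kernel of $F \to \mc{O}$. The category $Z$ is semisimple, so each $p(-i)$ is injective in it. The lifting property thus says that
\[
\Hom_X(F', p(-i)) \to \Ext^1_X(\mc{O}, p(-i))
\]
is surjective for all $i \geq 0$. But $F'$ is a quotient of a finite sum $\bigoplus_j \mc{O}(-m_j)$. So the left side embeds in $\bigoplus_j P_{m_j - i}$, which is zero for $i \gg 0$. This is a contradiction.
\end{proof}

Adjoining central variables which act as zero on $P$ gives a quantum $\mb{P}^n$ without the descending chain condition for each $n \geq 4$.

We end by comparing this example with earlier ones. Smith observed that $\rGr \kk[x]$ fails the descending chain condition, because every subset of $\mb{Z}$ defines a closed subcategory \cite[Section 4]{Smi02}. Proposition~\ref{prop:simple}(2) reproduces that mechanism inside $\rQgr B$, where the torsion modules responsible for it have been factored out. In the introduction to \cite{Smi02}, Smith also pointed out that a simple object on one of Van den Bergh's blowups can behave like a curve, and that simple objects arising from $\mc{D}$-modules can have positive dimension. What is new in Theorem~\ref{thm:P4} is that such an object occurs in a quantum projective space. Theorem~\ref{thm:dcc} shows that, under Hypothesis~\ref{hyp}, such objects are the only obstruction to the chain condition.

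Three questions remain. We do not know whether a quantum $\mb{P}^3$ can have a simple object which is not a fat point. We do not know whether, in the presence of such objects, a union of two closed subcategories of $\rQgr B$ can fail to be closed. Finally, our proofs use the degeneration in an essential way, and we do not know whether Theorem~\ref{thm:dcc} holds for every noetherian Artin--Schelter regular algebra.

\end{document}
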